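\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\newcommand{\T}{\Theta}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\HH}{{\bf H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The primal cohomology of a general theta divisor}
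\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $(A,\T)$ be a complex principally polarized abelian variety of dimension $g\ge4$, with $\T$ smooth and symmetric. The part of the cohomology of $\T$ that does not come from $A$ is the {\em primal cohomology}
\[
K=\Ker\bigl(H^{g-1}(\T,\Q)\lra H^{g+1}(A,\Q)\bigr).
\]
This Hodge structure has level $g-3$ although $\T$ is of general type, so it has long served as a test for the general Hodge conjecture. Izadi and Wang asked whether it is irreducible (\cite{iw1}, \S7). The involution $\iota=-1$ splits it into eigenspaces $K^+$ and $K^-$, and the question is really about these two summands. For $(A,\T)$ very general, the answer is known in two cases:
\begin{itemize}
\item ($g=4$) $K^-$ vanishes and $K^+$, which is isomorphic to the middle cohomology of a cubic threefold, is simple (\cite{ivs});
\item ($g=5$) $K^-$ is simple of dimension $72$ (\cite{iw2}), whereas $K^+$ has dimension $6$ and consists of algebraic classes (\cite{itw}, \cite{iw2}, \cite{cdi}).
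\end{itemize}
The proofs rely on the description of $A$ as a Prym variety, which is no longer available when $g\ge6$. We settle all the remaining cases.

\begin{theorem}\label{thm1}
Let $(A,\T)$ be a {\em very general} principally polarized abelian variety of dimension $g\ge6$.
\begin{itemize}
\item[(a)] The Hodge structures $K^+$ and $K^-$ are nonzero, simple, and not isomorphic.
\item[(b)] Every Hodge class on $\T$ is a multiple of a power of $[\T]\vert_\T$.
\item[(c)] The Hodge conjecture holds for the product $\T^k$, for all $k$ if $g$ is even, and for $k<\min(\dim K^+,\dim K^-)$ if $g$ is odd.
\end{itemize}
\end{theorem}

We do not prove that $K$ is supported on a divisor, as the general Hodge conjecture predicts, but (a) reduces this to finding one nonzero class with this property in each summand.

Theorem \ref{thm1} follows from a computation of the monodromy group $\G$ of the family of all smooth theta divisors, acting on $K$. Write $\Aut(K^\pm)$ for the group of isometries of the intersection form on $K^\pm$. It is symplectic for $g$ even and orthogonal for $g$ odd.

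\begin{theorem}\label{thm2}
For $g\ge6$, the group $\G$ is Zariski dense in $\Aut(K^+)\times\Aut(K^-)$. It is an arithmetic subgroup if moreover $g$ is even or $g\ge19$.
\end{theorem}

We leave open the arithmeticity of $\G$ for odd $g$ between $7$ and $17$.

The plan is the one followed by Deligne (\cite{weil2}, \S4.4) and Beauville (\cite{bea}) for hypersurface sections. Since $\T$ does not move in its linear system, there is no Lefschetz pencil, and we use two degenerations instead. Products of elliptic curves show that the vanishing cycles span $K$. Mumford's rank one degenerations, also used in \cite{iw2} when $g=5$, are governed by intersections of two translates of a theta divisor, and show how these cycles meet.

\section{The Hodge structures $K^+$ and $K^-$}

Set $\eps=(-1)^g$. By the Lefschetz theorems, there is an orthogonal decomposition
\begin{equation}\label{dec}
H^*(\T,\Q)=R\oplus K^+\oplus K^-,
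\end{equation}
where $R$ is the image of $H^*(A,\Q)$. In particular, the intersection form $\langle\ ,\ \rangle$ is nondegenerate on $K^\pm$. We need a few numerical facts (see also \cite{iw1} and \cite{iw2}).

The Euler characteristic of $\T$ is $(-1)^{g-1}g!$ and $\iota$ has $2^{g-1}(2^g-1)$ fixed points on $\T$. The Lefschetz fixed point formula gives
\begin{align*}
\dim K^\eps+\dim K^{-\eps}&=g!-\tfrac1{g+1}\tbinom{2g}{g},\\
\dim K^\eps-\dim K^{-\eps}&=2^{g-1}(2^g+1)-\tbinom{2g+1}{g}.
\end{align*}
The dimensions are $476$ and $112$ for $g=6$, and $3216$ and $1395$ for $g=7$.

\begin{lemma}\label{types}
For $g\ge7$, the summand of type $(g-2,1)$ of $K^\eps$ and the summand of type $(g-3,2)$ of $K^{-\eps}$ both have dimension at least $99$.
\end{lemma}

\begin{proof}
Let $U=A\smallsetminus\T$. Residues give an exact sequence
\[
0\lra H^g(A,\Q)_{\rm prim}\lra H^g(U,\Q)\lra K(-1)\lra0
\]
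and isomorphisms (\cite{iw1}, \S1)
\begin{align*}
\Gr_F^{g-1}H^g(U)&\simeq H^0(\omega_A(2\T)\vert_\T),\\
\Gr_F^{g-2}H^g(U)&\simeq\Coker\bigl(H^0(\Omega_A^{g-1}(2\T)\vert_\T)\stackrel{d}{\lra}H^0(\omega_A(3\T)\vert_\T)\bigr),
\end{align*}
all compatible with $\iota$. This involution acts by $\eps$ on $H^g(A)$. The rational functions in $H^0(\cO_A(2\T))$ are even, and the odd ones in $H^0(\cO_A(3\T))$ form a space of dimension $\frac12(3^g-1)$. The first summand therefore has dimension $2^g-1-\frac12g(g+1)$, and the second has dimension at least $\frac12(3^g-1)-g(2^g-1)$.
\end{proof}

\section{The vanishing cycles}\label{secvan}

Let $\HH$ be the Siegel upper half-space, of dimension $m=\frac12g(g+1)$. Let $\pi:\cA\to\HH$ be the universal abelian variety, and let $p:\cT\to\HH$ be the family of divisors $\T_\tau\subset A_\tau$ defined by Riemann's function $\vartheta(\tau,z)$. An element $\gamma$ of $\Sp_{2g}(\Z)$ defines an isomorphism $A_\tau\to A_{\gamma\tau}$. After composition with a unique translation, which is by a $2$-torsion point, it maps $\T_\tau$ onto $\T_{\gamma\tau}$. In this way, $\Sp_{2g}(\Z)$ acts on the pair $(\cA,\cT)$ and commutes with $\iota$.

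Let $N\subset\HH$ be the locus where $\T_\tau$ is singular, and fix a base point in $\HH^\circ=\HH\smallsetminus N$. The orbifold fundamental group $\Pi$ of $\HH^\circ/\Sp_{2g}(\Z)$ is an extension
\[
1\lra\pi_1(\HH^\circ)\lra\Pi\lra\Sp_{2g}(\Z)\lra1.
\]
By definition, $\G$ is the image of $\Pi$ in $\Aut(K^+)\times\Aut(K^-)$. We denote by $\G^\pm$ its two projections and by $\G_0\subset\G$ the image of $\pi_1(\HH^\circ)$.

We use the following theorem of Debarre (\cite{deb}), which completes work of Mumford (\cite{mum}) and of Smith and Varley (\cite{sv}). {\em For $g\ge4$, the quotient $N/\Sp_{2g}(\Z)$ is a divisor with exactly two irreducible components. At a general point of the first, the only singularity of $\T_\tau$ is a node at a $2$-torsion point. At a general point of the second, its only singularities are two nodes exchanged by $\iota$.} We call these nodes {\em of the first} and {\em of the second kind}. Let $Z\subset N$ be the inverse image of an algebraic subset of $\HH/\Sp_{2g}(\Z)$, of codimension at least $2$, outside which this description holds.

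Near a point of $N\smallsetminus Z$, the divisor $N$ is defined by the vanishing of the critical value of $\vartheta(\tau,\cdot)$ near a node. By the heat equation, the partial derivatives of this critical value are, up to nonzero constants, the entries of the Hessian matrix at the node. It follows that $N$ and $\cT$ are smooth there and that the Picard--Lefschetz formula applies.

A {\em vanishing cycle} is the class $\delta$ of a sphere that shrinks to a node along some path in $\HH^\circ$ from the base point to $N\smallsetminus Z$. It lies in $K$, because the sphere bounds in the abelian variety. Set
\[
T_\delta(v)=v+s\langle v,\delta\rangle\delta,
\]
where the sign $s$ depends only on $g$. When $g$ is odd, $\langle\delta,\delta\rangle=-2s$.

If $\delta$ is of the first kind, the local monodromy is $T_\delta$. Since $\iota$ acts on the sphere $S^{g-1}$ as the antipodal map, $\delta$ is in $K^\eps$. Let $\Delta_0\subset K^\eps$ be the set of these cycles.

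If $\delta$ is of the second kind, $\langle\delta,\iota\delta\rangle=0$ and the local monodromy is $T_\delta T_{\iota\delta}$. Set $\delta^\pm=\delta\pm\iota\delta$ and let $\Delta^\pm\subset K^\pm$ be the set of these classes. The local monodromy acts on $K^\pm$ by
\[
S_{\delta^\pm}(v)=v+\tfrac s2\langle v,\delta^\pm\rangle\delta^\pm.
\]
Note that $\frac12\langle\ ,\ \rangle$ takes integral values on $\Delta^\pm$.

As $\HH\smallsetminus Z$ is simply connected, the local monodromies generate $\G_0$. By Debarre's theorem, $\Sp_{2g}(\Z)$ permutes transitively the connected components of $N\smallsetminus Z$ of each kind. Hence {\em each of the sets $\Delta_0$, $\Delta^+$, and $\Delta^-$ is, up to sign, a single $\G$-orbit.}

\begin{proposition}\label{span}
The vanishing cycles span $K$. In other words, $\Delta_0\cup\Delta^\eps$ spans $K^\eps$ and $\Delta^{-\eps}$ spans $K^{-\eps}$.
\end{proposition}

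\begin{proof}
Let $\rho:\cA\smallsetminus\cT\to\HH$ be the projection. The sheaf
\[
\cK=\Coker(R^{g-1}\pi_*\Q\to R^{g-1}p_*\Q)=\Ker(R^g\rho_!\Q\to R^g\pi_*\Q)
\]
is defined on all of $\HH$, and restricts on $\HH^\circ$ to the local system with fiber $K$.

\begin{lemma}\label{hartogs}
For any open subset $V$ of $\HH$, the restriction $\cK(V)\to\cK(V\smallsetminus N)$ is injective and the restriction $\cK(V)\to\cK(V\smallsetminus Z)$ is bijective.
\end{lemma}

\begin{proof}
The map $\rho$ is pulled back from an affine morphism of smooth algebraic varieties, whose target is the moduli space with level $4$ structure. By Artin's theorem (\cite{bbd}, Corollaire 4.1.2), the complex $C=R\rho_!\Q$ therefore lies in perverse degrees $\ge g+m$. So does $i^!C$, where $i$ is the inclusion of one of the subsets $Y=\HH$, $N$, or $Z$. If $Y$ has codimension $c$, the ordinary cohomology sheaves of $i^!C$ thus vanish in degrees $<g+m-\dim Y=g+c$.

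For $Y=\HH$, this gives $H^g(V,C)=H^0(V,R^g\rho_!\Q)$ for all $V$. The exact sequence
\[
H^g_{Y\cap V}(V,C)\lra H^g(V,C)\lra H^g(V\smallsetminus Y,C)\lra H^{g+1}_{Y\cap V}(V,C)
\]
then proves both statements for the sheaf $R^g\rho_!\Q$. They pass to $\cK$ because $R^g\pi_*\Q$ is constant.
\end{proof}

Let $v\in K$ be orthogonal to all vanishing cycles. It is fixed by $\G_0$, so it defines a section of $\cK$ on $\HH^\circ$. A class orthogonal to the vanishing cycles of a nodal fiber comes from the cohomology of that fiber. Our section therefore extends near each point of $N\smallsetminus Z$. By the lemma, these extensions glue, and the result extends to $\HH$.

Now take $\tau$ diagonal, so that $A_\tau$ is a product $E_1\times\dots\times E_g$ of elliptic curves and $A_\tau\smallsetminus\T_\tau$ is the product of the same curves, each with one point removed. Then
\[
H^g_c(A_\tau\smallsetminus\T_\tau)=H^1(E_1)\otimes\dots\otimes H^1(E_g)
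\]
injects into $H^g(A_\tau)$, which means $\cK_\tau=0$. The section vanishes on a neighborhood of $\tau$. This neighborhood meets the connected set $\HH^\circ$, hence $v=0$.
\end{proof}

\section{The intersections $\Xi_a\cap\Xi_{-a}$}

Let $(B,\Xi)$ be a simple principally polarized abelian variety of dimension $g-1$, with $\Xi$ smooth. Let $\tau'$ be a period matrix for $B$, so that $\Xi$ is defined by $\xi=\vartheta(\tau',\cdot)$. For $a\in\CC^{g-1}$, we write $\Xi_a$ for the translate $\Xi+a$. Following \cite{mum}, \S1, consider
\[
\tau=\begin{pmatrix}\tau'&2a\\2\,{}^t\!a&\sigma\end{pmatrix},\qquad q=e^{2\pi i\sigma},
\]
and the even function of $(z,w)\in\CC^{g-1}\times\CC$ given by
\[
f(z,w)=\sum_{k\in\Z}q^{k(k+1)/2}e^{\pi i(2k+1)w}\,\vartheta\bigl(\tau',z+(2k+1)a\bigr).
\]
For $q$ small and nonzero, $\tau$ is in $\HH$ and $f$ defines the translate of $\T_\tau$ by a $2$-torsion point. We identify this translate with $\T_\tau$. The function $f$ is holomorphic in all its variables and parameters near $q=0$, where it becomes
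\[
f_0(z,w)=e^{\pi iw}\xi(z+a)+e^{-\pi iw}\xi(z-a).
\]
The singular points of the hypersurface $f_0=0$ are given by
\begin{equation}\label{sing}
\xi(z+a)=\xi(z-a)=0,\qquad e^{2\pi iw}d\xi(z+a)=-d\xi(z-a).
\end{equation}
Thus $z$ is a point where $\Xi_a$ and $\Xi_{-a}$ are tangent, and it determines $w$ modulo $\Z$. We make two different choices of $a$.

\subsection{Case 1: $a$ is general}
The divisors $\Xi_a$ and $\Xi_{-a}$ are then transverse.

\begin{lemma}\label{unip}
The group $\G$ is generated by $\G_0$ and unipotent elements.
\end{lemma}

\begin{proof}
Fix $\tau'$ and $a$ and let $q$ vary. The family of abelian varieties extends over $q=0$ to a proper family with smooth total space (\cite{mum}, \S1). The smooth part of the central fiber has coordinates $(z,w)$, and the limit $f_0=0$ of the theta divisors is smooth there by (\ref{sing}). Along the double locus, the total space has coordinates $z$, $x=e^{2\pi iw}$, and $y=q/x$, and the family of theta divisors has equation
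\[
e^{\pi iw}f=\sum_{j\in\Z}x^{j(j+1)/2}y^{j(j-1)/2}\,\xi\bigl(z+(2j-1)a\bigr)\equiv\xi(z-a)\pmod{x,y}.
\]
Since $\Xi$ is smooth and $q=xy$, this family has a smooth total space and a reduced central fiber with normal crossings. Its monodromy is therefore unipotent.

The corresponding element of $\Pi$ maps to the elementary transvection $\sigma\mapsto\sigma+1$, whose conjugates generate $\Sp_{2g}(\Z)$. The lemma follows.
\end{proof}

\subsection{Case 2: $a$ is on $\Xi$}
The two translates are now tangent at the origin, and this will produce vanishing cycles with known intersection numbers. We refer to \cite{agv} for Milnor lattices, distinguished bases, and the singularities $A_2$ and $Q_{10}$, which we always take in $g$ variables. The {\em corank} of a critical point is that of its Hessian matrix.

\begin{proposition}\label{local}
Assume $g\ge6$.
\begin{itemize}
\item[(a)] Some element of $\Delta_0$ is not orthogonal to $\Delta^\eps$.
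\item[(b)] Let $L$ be the Milnor lattice of a singularity of type $A_2$ or, if $g\ge18$, of type $Q_{10}$. There is a linear map $L\to K$ that preserves intersection forms and sends a distinguished basis to vanishing cycles of the second kind. Its image is orthogonal to its transform by $\iota$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with the choice of $a$.

\begin{lemma}\label{corank}
If $r\ge1$ and $g\ge\binom{r+1}2+3$, there exists $a\in\Xi$ such that $f_0$ has an isolated critical point of corank at least $r$ at the origin.
\end{lemma}

\begin{proof}
For $a\in\Xi$, let $l$ and $h$ be the linear and quadratic terms of $\xi(a+z)$. The expansion of $f_0$ begins with $2\pi i\,w\,l(z)+2h(z)$. The corank of this quadratic form is that of $h\vert_{\Ker l}$, which is the value at $a$ of the second fundamental form of $\Xi$.

The second fundamental form is a section of $\Sym^2\Omega_\Xi\otimes\cO_\Xi(\Xi)$. This bundle is ample because $\Omega_\Xi$ is globally generated. Forms of corank $\ge r$ make up a cone of codimension $\binom{r+1}2$ in it, and $\binom{r+1}2<\dim\Xi$. By the positivity of cone classes in ample bundles (\cite{fl}), the section meets this cone, necessarily in a set of positive dimension. Choose in this set a point $a$ that is not torsion in $B$.

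Suppose that $\Xi_a$ and $\Xi_{-a}$ are tangent along an irreducible curve, with normalization $C$. Their normal bundles pull back to the same quotient of the trivial bundle $T_B\vert_C$, so $\cO_B(\Xi_a-\Xi_{-a})$ is trivial on $C$. Since $B$ is simple, the kernel of $\Pic^0(B)\to\Pic^0(C)$ is finite. This makes $a$ torsion, a contradiction. By (\ref{sing}), the singularities of $f_0=0$ are therefore isolated.
\end{proof}

Fix such a point, with $r=2$, or with $r=5$ when we deal with $Q_{10}$. Let $(\tau',a,q)$ vary near the chosen value, at which $q=0$. We have $f(0,0)=2\xi(a)+O(q)$ and $d\xi(a)\ne0$. There are therefore local coordinates $(t,u)\in\CC\times\CC^{m-1}$ on the parameter space, centered at that value, such that $t=f(0,0)$ and $q$ is one of the components of $u$. By the implicit function theorem, the equation $f=0$ can be written near the origin as
\[
t=\phi_u(z,w),
\]
where $\phi_u$ is even and $\phi_0$ is the product of $f_0$ by a unit. Let $\mu>1$ be the Milnor number of $\phi_0$. Choose a small Milnor ball $V$ and a disc $D$ of values of $t$ adapted to $V$.

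For almost all small $u$, we have $q\ne0$, and $D\times\{u\}$ lifts to a disc in $\HH$ that is not contained in $N$ and does not meet $Z$. Fix such a value $u_1$. The level sets of $\phi_{u_1}$ in $V$ are open subsets of theta divisors that are either smooth or nodal as in \S\ref{secvan}. Hence $\phi_{u_1}$ is {\em good}, by which we mean that it has $\mu$ nondegenerate critical points and $\frac12(\mu+1)$ distinct critical values. The origin is a node of the first kind and the other critical points are nodes of the second kind.

Let $F=V\cap\phi_{u_1}^{-1}(t_1)$, with $t_1$ general on the boundary of $D$. This is a Milnor fiber of $\phi_0$. It is open in a smooth theta divisor, which we may take as our base point. The Dynkin diagram of a distinguished basis of an isolated singularity is connected (Gabrielov, Lazzeri; see \cite{agv}, Vol.~II, \S3.2). This applies to the bases defined by $\phi_{u_1}$, because a small perturbation separates the values at opposite critical points without changing the cycles. In such a basis, the cycle $\delta_0$ that vanishes at the origin therefore has nonzero intersection with another one, $\delta$. Since $\langle\delta_0,\delta^\eps\rangle=2\langle\delta_0,\delta\rangle$, this proves (a).

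For (b), we enlarge the family of functions. By the equivariant splitting lemma, we may assume that there are odd coordinates $x,y_1,\dots,y_{r'-1},z_1,\dots,z_{g-r'}$ on $V$, with $r'\ge r$, such that
\[
\phi_0=\chi(x,y)+\textstyle\sum z_j^2,
\]
where $\chi$ is even and vanishes to order at least $4$. Consider the functions $\phi_u+P$, where $P$ is an even polynomial of degree at most $10$ in these coordinates and $(u,P)$ is in a small ball. Their fibers over $t_1$ are all identified with $F$, compatibly with $\iota$. The good functions form the complement of a proper analytic subset of the ball, hence a connected set. On this set, the collection of classes in $H_{g-1}(F)$ that vanish, along some path, at a critical point other than the origin is locally constant, hence constant. {\em For any good function, these classes are therefore vanishing cycles of the second kind.}

\begin{lemma}\label{adj}
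There are arbitrarily small $P$ such that $\phi_0+P$ has a critical point $b\ne0$ of type $A_2$ if $r\ge2$, and of type $Q_{10}$ if $r\ge5$.
\end{lemma}

\begin{proof}
After adding a small multiple of $x^4$, we may assume that the coefficient $c$ of $x^4$ in $\chi$ is nonzero. Let $b$ be the point $x=\eta$, $y=z=0$, with $\eta\ne0$ small. At $b$, the first derivatives of $\chi$ are $O(\eta^3)$ and its second derivatives are $O(\eta^2)$. We make $b$ critical by subtracting a form $x(\alpha x+\sum\beta_iy_i)$ with coefficients $O(\eta^2)$. The second derivative in $x$ becomes $8c\eta^2+O(\eta^4)$. By subtracting a quadratic form in $y$, again with coefficients $O(\eta^2)$, we can then give the Hessian matrix in $(x,y)$ rank $1$. The critical point $b$ now has corank at least $r-1$.

Since $b\ne-b$, every $4$-jet at $b$ is that of an even polynomial of degree at most $10$, so we can make any further small change of this jet. From corank $\ge1$, we pass to corank $1$ with a nonzero cubic term on the kernel, that is, to type $A_2$. From corank $\ge4$, we first pass to corank $4$ with a general cubic form on the kernel. A general cubic surface has a plane section that is an irreducible cuspidal cubic. We add a small multiple of the square of an equation of this plane, and then small general quartic terms. The result has corank $3$ and is of type $Q_{10}$.
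\end{proof}

Let $V_b$ be a Milnor ball at $b$, disjoint from $\iota(V_b)$. A good function close enough to $\phi_0+P$ restricts on $V_b$ to a morsification of the singularity at $b$. Take a distinguished basis of a nearby fiber in $V_b$, and transport it to $F$ along a path of regular values. We obtain vanishing cycles of the second kind, which are disjoint from the transforms of all of them by $\iota$. This completes the proof of Proposition \ref{local}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We assume from now on $g\ge6$, so that $K^+$ and $K^-$ have dimension at least $99$.

\begin{lemma}\label{irr}
The group $\G^\pm$ is infinite and acts irreducibly on $K^\pm_\CC$. The set $\Delta^\pm$ is infinite and spans $K^\pm$.
\end{lemma}

\begin{proof}
Let $W\subset K^\pm_\CC$ be a nonzero invariant subspace. By the Picard--Lefschetz formulas, $W$ contains any element of $\Delta_0$ or $\Delta^\pm$ to which it is not orthogonal, and hence the whole orbit of that element. By Proposition \ref{span}, it contains one of these orbits. In the case of $K^\eps$, it then contains the other by Proposition \ref{local}(a). So $W=K^\pm_\CC$. The same two propositions show that the elements of $\Delta^\pm$ are nonzero, hence they span $K^\pm$.

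If $g$ is even, $\G^\pm$ contains a nontrivial transvection and is infinite. Suppose that $g$ is odd and $\G^\pm$ finite. The theorem of the fixed part, applied on a finite cover of $\HH^\circ/\Sp_{2g}(\Z)$, shows that the Hodge decomposition of $K^\pm_\CC$ is flat, hence preserved by $\G^\pm$. It has at least two nonzero summands by Lemma \ref{types}, which contradicts irreducibility. Finally, a spanning set that is stable under an infinite linear group is infinite.
\end{proof}

\begin{proposition}\label{dense}
The group $\G_0$ is Zariski dense in $\Aut(K^+)\times\Aut(K^-)$.
\end{proposition}

\begin{proof}
Join two elements of $\Delta^\pm$ when they are not orthogonal. We first show that this graph is connected. The spans $V_i$ of its connected components are mutually orthogonal and generate $K^\pm$, so they are nondegenerate and their sum is direct. They are permuted transitively by $\G^\pm$. Their common dimension is at least $2$: this is clear for $g$ even, and for $g$ odd, $\Delta^\pm$ would otherwise be finite. A local monodromy fixes pointwise a hyperplane of $K^\pm$, hence a nonzero vector of $V_i$, so it preserves $V_i$. A unipotent element also preserves $V_i$, because one of its positive powers does. By Lemma \ref{unip}, there is only one $V_i$.

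Let $M\subset\Aut(K^\pm_\CC)$ be the Zariski closure of the group generated by the $S_\alpha$, for $\alpha\in\Delta^\pm$. Two nonorthogonal elements $\alpha$ and $\beta$ of $\Delta^\pm$ are in the same $M$-orbit. Indeed, if $g$ is even, $M$ contains the group $\SL_2$ of the plane they span. If $g$ is odd, $S_\alpha(\alpha)=-\alpha$, so we may assume that $\alpha$ and $\beta$ are independent. Consider the positive integer $n=\frac12|\langle\alpha,\beta\rangle|$.
\begin{itemize}
\item If $n=1$, we have $S_\alpha S_\beta(\alpha)=\pm\beta$.
\item If $n=2$, we have $\pm\beta=\alpha+e$, with $e$ orthogonal to $\alpha$ and $\beta$. The closure of the group generated by $S_\alpha S_\beta$ is transitive on $\alpha+\CC e$.
\item If $n\ge3$, the group $M$ contains the orthogonal group of the plane spanned by $\alpha$ and $\beta$.
\end{itemize}
Hence $\Delta^\pm$ is contained in a single $M$-orbit.

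We now use \cite{weil2}, 4.4.2: given a complex vector space with a nondegenerate alternating (resp.\ symmetric) form, let $M$ be the smallest algebraic group containing the transvections (resp.\ reflections) along the vectors of a spanning set. If this set is contained in one $M$-orbit, $M$ is the symplectic group (resp.\ is finite or is the orthogonal group). Since $\Delta^\pm$ is infinite, we obtain $M=\Aut(K^\pm_\CC)$.

The Zariski closure $G$ of $\G_0$ thus maps onto both factors. Its intersection with $\Aut(K^\eps_\CC)\times\{1\}$ is then a normal subgroup of $\Aut(K^\eps_\CC)$. It contains the nontrivial transvections or reflections $T_\delta$, for $\delta\in\Delta_0$, so it is the whole factor. Therefore $G$ is the whole product.
\end{proof}

It remains to prove that $\G$ is arithmetic, and we start with $\G^\pm$. Apply Proposition \ref{local}(b), with type $A_2$ if $g$ is even, and with type $Q_{10}$ if $g\ge19$ is odd. In the first case, $L$ is a unimodular symplectic plane and the monodromy group of the singularity is $\SL_2(\Z)$. In the second case, $L$ is, up to sign, the sum of $E_6$ and two hyperbolic planes, and the monodromy group has finite index in the orthogonal group of $L$ (\cite{pin}; see also \cite{ebe}).

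The map $\delta\mapsto\delta^\pm$ multiplies the form of $L$ by $2$. It therefore identifies $L_\Q$ with a nondegenerate subspace $W$ of $K^\pm$. The maps $S_{\delta^\pm}$, for $\delta$ in the distinguished basis, generate a subgroup $\Lambda$ of $\G^\pm$ that is trivial on $W^\perp$ and acts on $W$ as the monodromy group of the singularity. We write elements of $\Delta^\pm$ as
\[
\alpha=w+e,\qquad w\in W,\quad e\in W^\perp.
\]

\subsection{Case 1: $g$ is even}
We use \cite{sve}, Theorem 1.2. It says that a Zariski dense subgroup of an integral symplectic group has finite index if it contains three transvections with the following properties: their directions span a $3$-dimensional space $W'$ on which the form is nonzero, and the group they induce on $W'$ contains a nontrivial element of the unipotent radical of the group of isometries of $W'$.

By Proposition \ref{dense}, the set $\Delta^\pm$ is Zariski dense in $K^\pm$. Choose $\alpha\in\Delta^\pm$ with $w\ne0$ and $e\ne0$, and take $S_\alpha$ and the two generators of $\Lambda$, so that $W'=W\oplus\Q e$. For a suitable $n>0$, the transvection $\lambda:v\mapsto v+\frac{ns}2\langle v,w\rangle w$ is in $\Lambda$. Then $\lambda^{-1}S_\alpha^n$ acts on $W'$ by $v\mapsto v+\frac{ns}2\langle v,w\rangle e$. The criterion applies and $\G^\pm$ is arithmetic.

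\subsection{Case 2: $g\ge19$ is odd}
For a rational isotropic line $\ell\subset W$, let $U_\ell$ be the unipotent radical of the stabilizer of $\ell$ in $\SO(K^\pm)$. It is the vector group $\ell\otimes(\ell^\perp/\ell)$. Define a subspace $X(\ell)$, with $\ell\subset X(\ell)\subset\ell^\perp$, by requiring that $\G^\pm\cap U_\ell$ span $\ell\otimes(X(\ell)/\ell)$. Since $\Lambda$ is arithmetic in the orthogonal group of $W$, the space $X(\ell)$ contains $\ell^\perp\cap W$. Hence
\[
X(\ell)=(\ell^\perp\cap W)\oplus Y(\ell),\qquad Y(\ell)\subset W^\perp.
\]
The subspace $Y(\ell)$ depends only on the $\Lambda$-orbit of $\ell$, and there are finitely many such orbits by reduction theory.

Let $\alpha=w+e$ be an element of $\Delta^\pm$ with $\langle w,w\rangle\ne0$. Since $W$ contains a totally isotropic plane, it contains an isotropic line $\ell$ orthogonal to $w$. The reflection $S_\alpha$ fixes $\ell$, so it preserves $X(\ell)$. Now $w$ is in $X(\ell)$ and $S_\alpha(w)-w$ is a nonzero multiple of $\alpha$. Therefore $e$ is in $Y(\ell)$.

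By Proposition \ref{dense}, these $\alpha$ are Zariski dense in the quadric $\langle v,v\rangle=-4s$, so their components $e$ are Zariski dense in $W^\perp$. One of the finitely many $Y(\ell)$ is thus equal to $W^\perp$, and $\G^\pm$ contains a lattice of $U_\ell(\R)$. In a simple real algebraic group of real rank at least $2$, a discrete Zariski dense subgroup that contains a lattice of the unipotent radical of a proper parabolic subgroup is a lattice (\cite{bm}, completing work of Raghunathan, Venkataramana, and Oh). This applies to $\G^\pm\cap\SO(K^\pm)$. Since $\G^\pm$ preserves integral cohomology, it is arithmetic.

\medskip

In both cases, the kernel of $\G\to\G^{-\eps}$ is a normal subgroup of $\G^\eps$. It contains all the $T_\delta$ with $\delta\in\Delta_0$, so it is infinite. By Margulis' normal subgroup theorem, it has finite index in $\G^\eps$. Hence $\G$ has finite index in $\G^+\times\G^-$, and Theorem \ref{thm2} is proved.

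\section{Proof of Theorem \ref{thm1}}

The group $\pi_1(\HH^\circ)$ acts trivially on $H^1(A,\Q)$ and $\Pi$ maps onto $\Sp_{2g}(\Z)$. By Proposition \ref{dense}, the Zariski closure of $\Pi$ acting on $H^1(A,\Q)\oplus K$ therefore has identity component
\[
G=\Sp(H^1(A,\Q))\times G^+\times G^-,
\]
where $G^\pm$ is $\Sp(K^\pm)$ for $g$ even and $\SO(K^\pm)$ for $g$ odd. When $(A,\T)$ is very general, any Hodge class on a power of $\T$ is fixed by a subgroup of finite index of $\Pi$ (\cite{k3}, Proposition 7.5), hence by $G$.

In particular, every endomorphism of the Hodge structure $K$ commutes with $G$. The representations $K^+$ and $K^-$ are absolutely irreducible and not isomorphic, so such an endomorphism acts by a scalar on each of them. Polarizable Hodge structures are semisimple, and (a) follows.

For (b) and (c), decompose $H^*(\T^k,\Q)$ by means of (\ref{dec}). The invariants of $G$ in a summand $R^{\otimes i}\otimes(K^+)^{\otimes j}\otimes(K^-)^{\otimes l}$ form the tensor product of the spaces of invariants of the three factors. We describe them with classical invariant theory.

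The invariants in $R^{\otimes i}$ lift to invariants of the symplectic group in $H^*(A^i,\Q)$, and these are polynomials in divisor classes. For $i=1$, they are polynomials in $[\T]$. Since $K$ has no nonzero invariants, this proves (b).

Write the class of the diagonal of $\T\times\T$ as $d_R+d_++d_-$, with $d_R\in R\otimes R$ and $d_\pm\in K^\pm\otimes K^\pm$. The class $d_R$ is invariant, hence algebraic by what we just saw. So $d_++d_-$ is algebraic, and so is its transform $d_+-d_-$ by $1\times\iota$. Both $d_+$ and $d_-$ are therefore algebraic. The invariants of $G^\pm$ in $(K^\pm)^{\otimes j}$ are spanned by products of copies of $d_\pm$, for all $j$ in the symplectic case, and for $j<\dim K^\pm$ in the orthogonal case. This proves (c).

\end{document}
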